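# The maximal writhe of real algebraic links of given degree and genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhalkin and Orevkov classified the real algebraic links in $\mathbb{RP}^3$ whose invariant $w_\lambda$ equals the number of apparent double points. They conjectured a formula for the maximum of Viro's encomplexed writhe $w$ in degree $d$ and genus $g\le d-3$. We find this maximum for all $g\le\max(d-3,2d-8)$. The conjecture holds for $g\le1$ and fails for every $g\ge2$. We also find the maximum of $w_\lambda$ for every topological type of real curve when $g\le d-3$. The main step is a sharp gap theorem: a non-complex orientation loses at least $2(d-3)$.

## 1. Introduction

### 1.1

Let $A\subset\mathbb P^3$ be a smooth irreducible non-planar real curve of degree $d$ and genus $g$. Suppose that its real locus $L=\mathbb RA$ has $s\ge1$ components. Then $L$ is called a *real algebraic link*, or a *knot* if $s=1$. The curve is *dividing* if $A\setminus L$ is disconnected. In that case $s\equiv g+1\pmod 2$, and the two halves of $A$ induce two opposite *complex orientations* of $L$. Curves with $s=g+1$ are called *$M$-curves*.

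Put $N_d=(d-1)(d-2)/2$. A generic plane projection of $A$ has
$$h=N_d-g$$
nodes. A real node is either a crossing of two real branches or a solitary point. Viro [12] gave signs to the solitary nodes. He proved that the sum $w(L)$ of these signs and the signs of the self-crossings of the components is independent of the projection and invariant under rigid isotopy. For an orientation $O$ of $L=L_1\cup\dots\cup L_s$, the sum of the signs of all real nodes is
$$w_\lambda(L,O)=w(L)+2\sum_{i<j}\operatorname{lk}(L_i,L_j).$$
Both invariants change sign under reflection, and both lie between $-h$ and $h$.

The main result of Mikhalkin and Orevkov [9, Theorems 2 and 3] describes the extreme case. Some orientation gives $|w_\lambda|=h$ exactly when $L$ is isotopic, up to reflection, to a link $W_g(a_0,\dots,a_g)$ with $a_i\ge1$ and $\sum a_i=d-2$. This link consists of certain $a_i$-strand cables $K_i$ of $g+1$ Hopf fibres, with $2\operatorname{lk}(K_i,K_j)=a_ia_j$. In this case $A$ is an $M$-curve and its complex orientations give $|w_\lambda|=h$. All these links occur. Their rigid isotopy classification is in [10], and analogues in higher-dimensional spaces are studied in [8].

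In particular, $|w|<h$ when $g>0$. It is conjectured in [9, §1.2] that for $d\ge g+3$ the maximum of $w$ is attained on $W_g(d-g-2,1,\dots,1)$, which would make it $N_{d-g}$. The following theorem gives the true value, in a range of genera about twice as long.

**Theorem 1.** *Let $d\ge3$ and $0\le g\le\max(d-3,\,2d-8)$. The maximum of $|w|$ over real algebraic links of degree $d$ and genus $g$ is*
$$\begin{cases}
N_d&\text{if } g=0,\\
N_d-g-(d-3)&\text{if } g=1,\\
N_d-g-2&\text{if } g\ge2\text{ is even},\\
N_d-g-(d-1)&\text{if } g\ge3\text{ is odd}.
\end{cases}$$
*For $g=1$ it is attained only on $W_1(d-3,1)$ and its mirror image. In general it is attained only on dividing curves, with one real component if $g$ is even and two if $g$ is odd. For odd $g$, the maximum over knots is $N_d-g-2(d-3)$.*

*All these numbers are upper bounds for arbitrary $d$ and $g$.*

The case $g=0$ is known [12].

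### 1.2. Generalization for arbitrary real curves and orientations

By [9], the equality $|w_\lambda|=h$ forces $A$ to be dividing. A much weaker hypothesis suffices.

**Theorem 2.** *For any $d$ and $g$, if $|w_\lambda(L,O)|>N_d-g-2(d-3)$, then $A$ is dividing and $O$ is a complex orientation.*

The threshold is sharp for every type of non-dividing curve.

**Theorem 3.** *Fix a topological type of real curve, that is, the genus $g$, the number $s\ge1$, and whether the curve is dividing. Suppose that $d\ge g+3$ or $2d\ge g+s+7$. The maximum of $|w_\lambda(L,O)|$ over oriented links of degree $d$ and of this type is*
$$\begin{cases}
N_d-g&\text{for $M$-curves},\\
N_d-g-2&\text{for the other dividing curves},\\
N_d-g-2(d-3)&\text{for non-dividing curves}.
\end{cases}$$

The first line is the result of [9]. It is also shown there that if $|w_\lambda|=h$, then a generic real plane contains at most one pair of non-real points of $A$. This has a quantitative version.

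**Theorem 4.** *Suppose that a real plane transverse to $A$ contains $m$ pairs of non-real points of $A$, and that $d+g\le\binom{d-m+2}2$. Then*
$$|w_\lambda(L,O)|\le N_d-g-m(m-1).$$

The condition on the genus holds whenever $g\le 1+d(d-2)/8$, in particular for $g\le d-3$. For example, a rational knot of degree $2m$ that misses a plane has $|w|\le(m-1)^2$. D'Mello and Gaba [4] proved this for knots glued from ellipses, showed that the value is attained, and asked whether the bound holds in general.

**Remark 1.1.** We do not determine the maximum of $w$ outside the range of Theorem 1. Nor do we list the isotopy types of the maximizers for $g\ge2$.

### 1.3. Organization of the paper

In §2 we express $w_\lambda(L,O)$ as the signature of a Hermitian form of rank $h$. The idea of computing the writhe as a signature is due to Agostini and Kummer [1]. They use a non-effective theta characteristic and assume that the secant variety of the complete embedding is identifiable; see also [2]. We need every curve and every orientation, so we give a direct construction. It uses the Szegő kernel [5] and the line bundles that occur in Vinnikov's work on self-adjoint determinantal representations [11].

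Theorems 2 and 4 are proved in §3 by exhibiting isotropic subspaces. The upper bounds of Theorem 1 are proved in §4, where most of the work concerns odd genus. The examples are constructed in §5.

We use three classical facts about an irreducible non-degenerate curve in $\mathbb P^n$ [3, Ch. III, §1]:

- for $n\ge3$, a generic secant is not a trisecant;
- any $n$ points of a generic hyperplane section are linearly independent;
- the monodromy group of a generic hyperplane section is the full symmetric group.

## 2. The writhe as a signature

We write $\mathbf x\in\mathbb C^4$ for a lift of a point $x$, choosing conjugate lifts for conjugate points. Lines are represented by bivectors, and we write $\xi\cdot\eta$ for $\xi\wedge\eta\in\bigwedge^4\mathbb C^4=\mathbb C$. This identification is chosen to be real and such that disjoint oriented real lines have linking number $\frac12\operatorname{sign}(\xi\cdot\eta)$. Coplanar lines have product zero.

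### 2.1. The Szegő kernel

Fix an orientation $O$. Call a real meromorphic 1-form $\omega$ on $A$ *positive* if it has no zeros or poles on $L$ and induces $O$. Positive forms exist: embed $\mathbb{RP}^3$ in a Euclidean space by the functions $X_iX_j/\sum X_k^2$, and approximate a smooth positive form on $L$ by a polynomial one.

A *half* of $\omega$ is a divisor $D$ on $A\setminus L$ with $D+\bar D=(\omega)$. It has degree $g-1$, so $h^0(D)=h^1(D)$.

**Lemma 2.1.** *If $D$ is a half of $\omega$ and $h^0(D)>0$, then for all but finitely many non-real $z$ the half $D+z-\bar z$ satisfies $h^0(D+z-\bar z)=h^0(D)-1$.*

*Proof.* It suffices that $z$ is not a base point of $|K_A-D|$ and $\bar z$ is not a base point of $|D|$. ∎

So we may choose a half $D$ with $h^0(D)=h^1(D)=0$. By the Künneth formula, $\mathcal O(D)\boxtimes\mathcal O(\bar D)$ has no cohomology on $A\times A$. Its twist by the diagonal $\Delta$ is trivial on $\Delta$. Hence there is a unique meromorphic function $S$ on $A\times A$ such that
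$$(S)\ge-D\times A-A\times\bar D-\Delta,\qquad S(x,y)\sim\Big(\int_y^x\omega\Big)^{-1}\ \text{ near a generic point of }\Delta.$$
By uniqueness, $\overline{S(\bar y,\bar x)}=-S(x,y)$. For fixed $y$, the section $S(\cdot,y)$ spans the one-dimensional space $H^0(D+y)$. At points of $D$ and $\bar D$, values of sections are always taken in local trivializations.

Let $E=\mathcal O(D)\otimes\mathcal O_A(1)$ and $H=H^0(E)^*$. Then $\dim H=d$. Let $e_x\in H$ be the evaluation at $x$. Since $h^0(D)=0$, the $d$ points of a transverse plane section give a basis of $H$.

The product $S(x,y)\,\mathbf y\wedge\mathbf x$ has no pole on $\Delta$. It therefore defines a Hermitian map $\Lambda:H\times H\to\bigwedge^2\mathbb C^4$ with
$$\Lambda(e_x,e_y)=S(x,\bar y)\,\bar{\mathbf y}\wedge\mathbf x\quad(y\ne\bar x),\qquad
\Lambda(e_x,e_{\bar x})=\tau_x:=\mathbf x\wedge\frac{d\mathbf x}{\omega}.\tag{1}$$
The bivector $\tau_x$ represents the tangent line $T_x$, oriented by $O$ if $x\in L$. For every $u\in H$, the bivector $\Lambda(e_x,u)$ is divisible by $\mathbf x$, and $\Lambda(u,e_x)$ is divisible by $\bar{\mathbf x}$.

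### 2.2. The Hermitian form

Define a Hermitian form on $\operatorname{Sym}^2H$ by
$$B(uv,u'v')=\Lambda(u,u')\cdot\Lambda(v,v')+\Lambda(u,v')\cdot\Lambda(v,u').\tag{2}$$
Each $e_x^2$ lies in its kernel, because two bivectors divisible by $\mathbf x$ have product zero. So $B$ is defined on
$$V=\operatorname{Sym}^2H\big/\langle e_x^2:x\in A\rangle.$$

**Proposition 2.2.** *We have $\dim V=h$. The form $B$ is non-degenerate on $V$ and has signature $w_\lambda(L,O)$.*

*Proof.* The dual of $V$ is the kernel of the multiplication map $\operatorname{Sym}^2H^0(E)\to H^0(E^2)$. We first show that this map is onto.

Since $H^1(E(-1))=0$, the sheaf $E$ is $0$-regular on $\mathbb P^3$. The kernel $\mathcal G$ of the surjection $H^0(E)\otimes\mathcal O_{\mathbb P^3}\to E$ satisfies
$$H^1(\mathcal G)=H^2(\mathcal G(-1))=H^3(\mathcal G(-2))=0,$$
so $\mathcal G(1)$ is globally generated. Thus the kernel $\mathcal G_A$ of $H^0(E)\otimes\mathcal O_A\to E$ is a quotient of a sum of copies of $\mathcal O_A(-1)$. Hence $H^1(\mathcal G_A\otimes E)=0$, which proves surjectivity. We obtain
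$$\dim V=\tbinom{d+1}2-(2d+g-1)=h.$$

Let $x_ky_k$, $k=1,\dots,h$, be the secants through a generic real point, and put $v_k=e_{x_k}e_{y_k}$. If the $l$-th secant is not conjugate to the $k$-th, all the bivectors in the formula for $B(v_k,v_l)$ lie in one plane, so $B(v_k,v_l)=0$. If it is conjugate, then $B(v_k,v_l)=\tau_{x_k}\cdot\tau_{y_k}$. This is non-zero, since the branches of a node are transverse.

So the $v_k$ form a basis and $B$ is non-degenerate. A conjugate pair of non-real nodes contributes $0$ to the signature. A crossing contributes $\operatorname{sign}(\tau_x\cdot\tau_y)$, which is its usual sign. A solitary node contributes $\operatorname{sign}(\tau_x\cdot\bar\tau_x)$.

It remains to compare the last sign with Viro's. His sign is a locally constant function of the line $T_x$, the point $x\in T_x$, and the real centre of projection on the line $x\bar x$. It therefore depends only on $T_x$. Both signs are multiplied by $\operatorname{sign}\det$ under $GL_4(\mathbb R)$, and this group acts transitively on lines without real points. So the two signs differ by a universal factor. A twisted cubic has $h=1$, and its projections have nodes of both kinds. Hence the factor is $1$. ∎

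Thus the negative index of $B$ is
$$\nu(O)=\tfrac12\big(h-w_\lambda(L,O)\big).$$
In any generic projection, $\nu(O)$ is the number of negative real nodes plus the number of pairs of non-real nodes.

**Lemma 2.3.** *Let $p\in A\setminus L$, and suppose that $\xi=\Lambda(e_p,e_p)\ne0$, so that the real bivector $\xi$ represents the line $\ell=p\bar p$. Let a real plane $P\supset\ell$ cut $A$ in $d-2$ distinct points $x_i\notin\ell$. Then*
$$B(e_pe_{x_i},e_pe_{x_j})=\begin{cases}\xi\cdot\tau_{x_i}\ne0&\text{if }x_j=\bar x_i,\\0&\text{otherwise.}\end{cases}$$
*So on the span of the $e_pe_{x_i}$, the negative index of $B$ is the number of non-real pairs among the $x_i$ plus the number of real $x_i$ with $\xi\cdot\tau_{x_i}<0$.*

*Proof.* All the bivectors occurring in (2) lie in $P$, except the $\tau_{x_i}$. The line $T_{x_i}$ meets $P$ only at $x_i\notin\ell$. ∎

## 3. Isotropic subspaces (proof of Theorems 2 and 4)

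If $B$ vanishes identically on a subspace of dimension $k$, then $|w_\lambda(L,O)|\le h-2k$.

### 3.1. Non-complex orientations

For $z\in A$, let $U_z\subset V$ be the image of $e_zH$.

**Lemma 3.1.** *There is a finite set $\Sigma\subset A$, independent of $\omega$ and $D$, with the following property. If $z\notin\Sigma\cup L$ and $\Lambda(e_z,e_z)=0$, then $B$ vanishes on a subspace of $U_z$ of dimension $d-3$.*

*Proof.* By the trisecant lemma, for $z$ outside a finite set and for generic $y\in A$, a generic plane through $z$ and $y$ cuts $A$ in $d-2$ distinct points $x_i$ off the line $zy$. By (1) and (2),
$$B(e_ze_{x_i},e_{\bar y}e_{\bar x_j})=\delta_{ij}\,S(z,y)\,(\mathbf y\wedge\mathbf z)\cdot\tau_{x_i}.$$
This matrix is invertible, so $\dim U_z\ge d-2$.

Fix a real plane $\Pi$ through $z$ and $\bar z$. The bivector $\Lambda(u,e_z)$ is divisible by $\bar{\mathbf z}$, so requiring it to lie in $\Pi$ imposes at most one linear condition on $u\in H$. If $u$ and $u'$ satisfy this condition, then
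$$B(e_zu,e_zu')=\overline{\Lambda(u',e_z)}\cdot\Lambda(u,e_z)=0.\qquad∎$$

*Proof of Theorem 2.* The function $\varphi(z)=iS(z,\bar z)$ is real and continuous on $A\setminus(L\cup\operatorname{supp}D)$. By the hypothesis and Lemma 3.1, it has only finitely many zeros. So it has constant sign on each component of $A\setminus L$.

Near a point of $L$, choose a real local coordinate $t$ with $dt=\omega$. Then $\varphi\sim1/(2\operatorname{Im}t)$. Thus $\varphi$ is positive to the left of $(L,O)$ and negative to the right. Hence $A$ is dividing, and $O$ is the boundary orientation of the half where $\varphi$ is positive. ∎

### 3.2. Plane sections

*Proof of Theorem 4.* After a small perturbation the plane is generic. Let $x_1,\dots,x_d$ be its points on $A$, where $x_1,\dots,x_m$ represent the $m$ conjugate pairs. The vectors $v_{ij}=e_{x_i}e_{x_j}$, $i<j$, span $V$. The form $B$ vanishes on the span of those with $j\le m$, because all the bivectors in (2) then lie in the plane. It suffices to show that these $\binom m2$ vectors are independent.

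Suppose that one of them is a combination of the others. The monodromy is the full symmetric group. So for every $m$-element set $I$ and all $i<j$ in $I$, the vector $v_{ij}$ is a combination of the other $v_{kl}$ with $k,l\in I$. Taking $I=\{1,\dots,m-2,i,j\}$, we see that $V$ is spanned by the $v_{kl}$ with $k\le m-2$. Hence
$$\tbinom d2-(d+g-1)=h\le\tbinom d2-\tbinom{d-m+2}2,$$
contrary to the hypothesis. ∎

## 4. Upper bounds for $w$ (proof of Theorem 1)

### 4.1. Averaging over orientations

By reflection, it suffices to bound $w$ from above. The mean of $w_\lambda(L,O)$ over the $2^s$ orientations is $w(L)$, so $h-w$ is twice the mean of $\nu(O)$. If $A$ is not dividing, Theorem 2 gives
$$h-w\ge2(d-3).\tag{3}$$
This applies in particular to knots of odd genus. If $A$ is dividing and $O_0$ is a complex orientation, we get
$$h-w\ge2^{2-s}\nu(O_0)+(2-2^{2-s})(d-3).\tag{4}$$
By [9], $\nu(O_0)\ge1$ unless $A$ is an $M$-curve.

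*The case $g=1$.* Here $d\ge4$, and $h-w\ge d-3$. Equality requires $s=2$ and $\nu(O_0)=0$. Then $L$ is a link $W_1(a_0,a_1)$ with $a_0+a_1=d-2$ and $a_0a_1=d-3$, so it is $W_1(d-3,1)$.

*The case of even $g\ge2$.* Here $d\ge5$. A dividing knot has $h-w=2\nu(O_0)\ge2$. All other links have $h-w\ge\frac32(d-3)>2$.

*The case of odd $g\ge3$.* Here $d\ge6$. Unless $A$ is dividing with $s=2$, we have $h-w\ge\frac74(d-3)>d-1$. In the remaining case, let $O_1$ be obtained from $O_0$ by reversing one component. Then $h-w=\nu(O_0)+\nu(O_1)$, so it remains to exclude the possibility
$$\nu(O_0)=1,\qquad\nu(O_1)=d-3.\tag{5}$$

Assume (5) for the rest of §4, and write $L=K\cup K'$. For the orientation $O_0$ we have
$$2\operatorname{lk}(K,K')=\nu(O_1)-\nu(O_0)=d-4.\tag{6}$$
Let $\epsilon,\epsilon'\in\mathbb Z/2$ be the homology classes of the components. Then $2\operatorname{lk}(K,K')\equiv\epsilon\epsilon'$ and $d\equiv\epsilon+\epsilon'$ modulo $2$. By (6), $\epsilon=\epsilon'=0$.

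Thus $K$ lifts to two disjoint circles $\pm\tilde K$ in $\mathbb S^3$. Put $\sigma(K)=\operatorname{lk}(\tilde K,-\tilde K)$, and define $\sigma(K')$ in the same way. We shall show that one of these numbers vanishes, and that this contradicts (6).

We use a standard fact. If a real function $f:A\to\mathbb P^1$ has only real points in its generic real fibres, then $f|_L$ is a covering, monotone for a complex orientation. Such an $f$ is called *separating*.

### 4.2. A component with unlinked lifts

The first lemma is a variant of the criterion in [13, Lemma 3.2].

**Lemma 4.1.** *Every non-complex orientation is induced by a positive holomorphic form.*

*Proof.* Suppose that there is no such form. By convex separation, there are positive tangent vectors $c_i\,\partial/\partial t_i$ at $k\ge1$ distinct points of $L$ on which the values of every holomorphic form sum to zero. By Serre duality there is a meromorphic function $f$ whose principal parts are exactly $c_i/t_i$. We may take $f$ real. It has degree $k$, and its restriction to the oriented link has degree $\pm k$. So $f$ is separating and the orientation is complex. ∎

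**Lemma 4.2.** *Either $\sigma(K)=0$ or $\sigma(K')=0$.*

*Proof. Step 1: the choice of $\omega$ and $D$.* We may assume that $A$ is not hyperelliptic. Indeed, a very ample bundle on a hyperelliptic curve is non-special. The Euler sequence then gives $H^1(T_{\mathbb P^3}|_A)=0$, so every small deformation of the abstract real curve is realized by a rigid isotopy. Since $g\ge3$, a generic deformation is not hyperelliptic.

Fix forms $\Lambda_0$, $B_0$ for $O_0$. Let $\omega$ be a generic holomorphic form positive for $O_1$. Its zeros are simple, and any $g-1$ of them form a divisor with $h^0=1$. As $\omega$ varies, its zeros sweep out an open set. So we may assume that $\omega$ has a zero $p$ such that $\Lambda_0(e_p,e_p)\ne0$ and the line $\ell=p\bar p$ meets $A$ only at $p$ and $\bar p$, without tangency.

Let $D'$ be an effective half of $\omega$ containing $p$. Take a generic $z$ and put $D=D'+z-\bar z$. Lemma 2.1, applied to $D'$ and to $D'-p+\bar p$, gives
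$$h^0(D)=h^0(D-p+\bar p)=0.$$
Let $\Lambda$, $B$ be the forms defined by $D$. The second equality shows that $\xi=\Lambda(e_p,e_p)\ne0$.

The section $S(\cdot,\bar z)$ spans $H^0(D'+z)$. It is therefore a constant function, and as a section it vanishes on $D'+z$. After rescaling $e_z$,
$$\Lambda(e_z,e_z)=\Lambda(e_p,e_z)=0,\qquad\Lambda(e_x,e_z)=\bar{\mathbf z}\wedge\mathbf x\quad\text{for }x\notin\operatorname{supp}D.$$

*Step 2: positivity.* By Lemma 3.1, $U_z$ contains an isotropic subspace of dimension $d-3$. By (5), this is the negative index of $B$. Hence $B\ge0$ on $U_z^\perp$.

Let a generic real plane $P\supset\ell$ cut $A$ in the further points $x_1,\dots,x_{d-2}$. Let $v=\sum v_ie_{x_i}$, where $\sum v_i\mathbf x_i\in\mathbb C\mathbf p$. For every $u\in H$,
$$B(e_pv,e_zu)=\Lambda(e_p,u)\cdot\Lambda(v,e_z)=0,$$
since both factors are divisible by $\mathbf p$. Consequently
$$B(e_pv,e_pv)\ge0\quad\text{whenever}\quad\sum v_i\mathbf x_i\in\mathbb C\mathbf p.\tag{7}$$
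The condition in (7) has codimension at most $2$. So $B$ has negative index at most $2$ on the span of the $e_pe_{x_i}$.

*Step 3: the case when some $P$ contains a non-real $x_i$.* Apply Lemma 2.3 to $B_0$, which has negative index $1$. There is exactly one non-real pair among the $x_i$, and all the real $x_i$ have positive sign for $B_0$.

For $B$, the real points with negative sign are therefore those on one of the two components, say $K$. Lemma 2.3 and Step 2 give $1+\#(K\cap P)\le2$. Since $\#(K\cap P)$ is even, $K$ misses $P$. The two lifts of $K$ are then separated by a sphere, so $\sigma(K)=0$.

*Step 4: the remaining case.* Choose real coordinates such that $\mathbf p=(0,0,1,i)$ and $X_0=0$ is a generic plane through $\ell$. Put
$$f=X_1/X_0,\qquad\zeta=(X_2+iX_3)/X_0.$$
The function $f$ is now separating. Normalize $X_0(\mathbf x_i)=1$, and put $\zeta_i=\zeta(x_i)$ and $\mu_i=1/(\xi\cdot\tau_{x_i})$. Up to a non-zero real factor independent of $i$ and $P$, the number $\mu_i$ is $(\omega/df)(x_i)$.

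The $\mu_i$ are negative on one component, say $K$, and positive on the other. The degree of the covering $f|_K$ is even and, by Step 2, at most $2$. So $K\cap P=\{x_1,x_2\}$, say.

Consider the traces under $f$ of the forms $\omega$, $\zeta\omega$ and $\zeta^2\omega$. The function $\zeta$ has a simple pole at $\bar p$, at most simple poles over $f=\infty$, and no other poles. The form $\omega$ has a simple zero at $\bar p$. So the first two traces have at most a simple pole at infinity, and hence vanish:
$$\sum\mu_i=\sum\mu_i\zeta_i=0.\tag{8}$$
The third trace has a simple pole at the non-real point $f(\bar p)$ and at most a double pole at infinity. Therefore
$$\rho=\sum\mu_i\zeta_i^2$$
is a fractional linear function of $f$, mapping $\mathbb{RP}^1$ onto a circle in $\mathbb C$.

By (7), the form $\sum|v_i|^2/\mu_i$ is non-negative on the subspace $\sum v_i=\sum v_i\zeta_i=0$. The vector $(\mu_i\bar\zeta_i)$ is orthogonal to this subspace, and its square is $\gamma=\sum\mu_i|\zeta_i|^2$. If $\gamma>0$, the form would be non-negative on a subspace of codimension at most $1$. But it has two negative squares. So $\gamma\le0$.

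By (8), neither $\rho$ nor $\gamma$ changes if all the $\zeta_i$ are translated by the same number. Translate them so that $\mu_1\zeta_1+\mu_2\zeta_2=0$. Put $\delta=\zeta_1-\zeta_2\neq0$ and $\kappa=\mu_1\mu_2/|\mu_1+\mu_2|>0$. Then
$$|\rho+\kappa\delta^2|=\Big|\sum_{i>2}\mu_i\zeta_i^2\Big|\le\sum_{i>2}\mu_i|\zeta_i|^2=\gamma+\kappa|\delta|^2\le\kappa|\delta|^2.$$
Thus $\operatorname{Re}(\rho/\delta^2)\le0$ for generic real $f$, and by continuity for all real $f$.

Up to positive scaling, parametrize $\tilde K$ by $(\cos\theta,\sin\theta,Z(\theta))\in\mathbb R^2\times\mathbb C$, where $Z$ is $2\pi$-periodic. Then $\pm\tilde K$ is a closed 2-braid whose strands differ by $Z(\theta)+Z(\theta+\pi)$. This difference is $\pi$-periodic. If it winds $n$ times around $0$ in one period, then $\sigma(K)=\pm2n$.

At $f=\tan\theta$ we have $\delta=\pm(Z(\theta)+Z(\theta+\pi))/\cos\theta$. So $\arg\delta^2$ changes by $4\pi n$ along $\mathbb{RP}^1$. Cut $\mathbb{RP}^1$ at one point, taking the zero of $\rho$ if that zero is real. Along the resulting arc, $\arg\rho$ changes by at most $2\pi$, and $\arg(\rho/\delta^2)$ by at most $\pi$. Hence $n=0$. ∎

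### 4.3. End of the proof of the upper bounds

**Lemma 4.3.** *If $\sigma(K)=0$, then $\operatorname{lk}(K,K')\ge d-4$ for the orientation $O_0$.*

*Proof.* By Kaji's theorem [7], a generic tangent line of a smooth non-planar complex curve does not meet the curve again. So for generic $q\in K$, a generic real plane $P\supset T_q$ cuts $A$ in $d-2$ distinct points $x_i\notin T_q$. If possible, choose $q$ and $P$ so that some $x_i$ is non-real.

Take affine coordinates centred at $q$, a local parametrization $r(t)$ of $A$ with $r(0)=0$, and a real vector $n$ in $P$ transverse to $T_q$. Put $o=\varepsilon n$. As $\varepsilon\to0^+$, the line through $o$ and $r(\varepsilon t)$ tends to the line through $q$ with direction $tr'(0)-n$.

Since $A$ is transverse to $P$ at $x_i$, for small $\varepsilon$ there is a secant through $o$ joining a point near $q$ to a point near $x_i$. It gives a real node exactly when $x_i$ is real, and the sign of that node is the sign of $\tau_q\cdot\tau_{x_i}$. These $d-2$ nodes persist when we perturb $o$ to a generic point.

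We claim that at least $d-4$ of the $x_i$ are real, and that all crossings involving $K$ in the projection from $o$ are positive. If some $x_i$ is non-real, this follows from $\nu(O_0)=1$. Otherwise the projection from every generic tangent line of $K$ is separating, so $\tau_q\cdot\tau_x$ does not change sign as $x$ runs over $L$. The sign is positive because $d-2>\nu(O_0)$. By continuity $\tau_q\cdot\tau_x\ge0$ on $K\times L$, and the claim follows.

Lift $q$ to $\tilde q\in\tilde K$, and $o$ to a nearby point $\tilde o$. Let $\Gamma$ be either $-\tilde K$ or the full preimage of $K'$. By the claim, $\operatorname{lk}(\tilde K,\Gamma)$ is the number of great semicircles from $\tilde o$ to $-\tilde o$ that meet first $\tilde K$ and then $\Gamma$.

The great circle over $T_q$ divides the sphere over $P$ into two open hemispheres. Let $P_+$ be the one into which $-n$ points at $\tilde q$. Each real $x_i$ has exactly one lift in $P_+$. The corresponding semicircle meets $\tilde K$ near $\tilde q$ before it comes near that lift. Hence
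$$\operatorname{lk}(\tilde K,\Gamma)\ge\#(\Gamma\cap P_+).\tag{9}$$

Suppose that some $x_i$ lie on $K$. Their number is even. All the $\tau_q\cdot\tau_{x_i}$ are positive, so $\tilde K\setminus\tilde q$ turns around $T_q$ in the same direction at each of these points. Consecutive ones therefore lie in opposite hemispheres. Then $-\tilde K$ meets $P_+$, and (9) gives $\sigma(K)>0$, a contradiction.

So all the real $x_i$ lie on $K'$, and (9) gives $\operatorname{lk}(K,K')\ge d-4$. ∎

Since $d\ge6$, Lemmas 4.2 and 4.3 contradict (6). This excludes (5). Theorem 1 is proved except for the existence of links attaining the bounds.

## 5. Construction of extremal links (proof of Theorem 3 and end of the proof of Theorem 1)

As in [9, §5], we attach lines to a curve and smooth the union. Our curves may have special plane sections, so we use the method of Hartshorne and Hirschowitz [6]. For a real curve $C$ with oriented real locus, we write $\nu(C)$ for the number $\nu(O)$.

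### 5.1. Attaching lines

Let $\ell$ be an oriented real line. Take a real plane through $\ell$ whose residual intersection with $C$ consists of distinct points off $\ell$. Let $\nu(C,\ell)$ be the number of non-real pairs among these points plus the number of real points $x$ with $\ell\cdot\tau_x<0$. This is half the difference between the complex and real degrees of the projection from $\ell$, so it does not depend on the plane.

**Lemma 5.1.** *Let $C$ be a smooth irreducible real curve with oriented real locus and with $H^1(\mathcal N_C)=0$. Let $\ell_1,\dots,\ell_k$ be disjoint, pairwise positively linked oriented real lines, each meeting $C$ at one or two points without tangency. Then $X=C\cup\bigcup\ell_j$ has a real smoothing $A$ that respects the orientations at all real nodes, and*
$$\nu(A)=\nu(C)+\sum_j\nu(C,\ell_j).$$
*If $C$ is non-dividing, so is $A$.*

*Proof.* Put $\Gamma_j=C\cap\ell_j$. Let $\mathcal N'$ be the kernel of the surjection from the normal sheaf $\mathcal N_X$ to the sheaf $T^1_X$ of deformations of the nodes. There is an exact sequence
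$$0\to\bigoplus_j\mathcal N_X|_{\ell_j}(-\Gamma_j)\to\mathcal N'\to\mathcal N_C\to0.$$
The bundle $\mathcal N_X|_{\ell_j}$ contains $\mathcal O(1)^2$ with finite cokernel, and $\deg\Gamma_j\le2$. Hence $H^1(\mathcal N')=0$.

So the Hilbert scheme is smooth at $X$ and maps submersively to the product of the deformation spaces of the nodes. This is compatible with conjugation, so every choice of real smoothings is realized. The smoothed curve is connected, hence irreducible. Its genus is that of $C$ plus the number of lines meeting $C$ twice.

Through a generic real point there pass
$$h(C)+\sum_j(\deg C-\deg\Gamma_j)+\tbinom k2=h(A)$$
secants joining smooth points of $X$. They persist, with their signs, and account for all nodes of the projection of $A$. This gives the formula. Finally, a path in $C\setminus\mathbb RC$ that joins two conjugate points and avoids the nodes also persists. ∎

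### 5.2. Curves on a hyperboloid

Let $Q$ be the quadric parametrized by $\mathbf x=(1,t,u,tu)$, in coordinates where the product of bivectors is the determinant. For points $x_1,x_2\in Q$ and the line $\ell=\mathbf x_1\wedge\mathbf x_2/(t_2-t_1)$, a direct computation gives
$$\ell\cdot(\mathbf x\wedge d\mathbf x)=(u-u_1)(u-u_2)\,dt-\frac{u_2-u_1}{t_2-t_1}(t-t_1)(t-t_2)\,du.\tag{10}$$
In the limit $x_2\to x_1$,
$$(\mathbf x_1\wedge d\mathbf x_1)\cdot(\mathbf x\wedge d\mathbf x)=(u-u_1)^2\,dt_1\,dt-(t-t_1)^2\,du_1\,du.\tag{11}$$
In particular, the lines $F_c=\{u=c\}$, oriented by $t$, are pairwise positively linked.

Let $C\subset Q$ be a smooth real curve on which $u$ and $t$ have degrees $a$ and $b$. Let $\alpha$ and $\beta$ be their degrees on the oriented real locus. Project from a point close to a generic point of $\mathbb RQ$. The $\binom a2+\binom b2$ nodes correspond to the pairs of points of $C$ on one of the two rulings through that point of $\mathbb RQ$.

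By (11), a real pair on the ruling $t=\mathrm{const}$ has the sign of $dt_1\,dt$, and a conjugate pair has sign $-1$. So this ruling contributes $(\beta^2-b)/2$ to $w_\lambda$. The other contributes $-(\alpha^2-a)/2$. Thus
$$\nu(C)=\tfrac14\big(b^2-\beta^2+a^2-2a+\alpha^2\big).\tag{12}$$

If $a\le3$, then $H^1(\mathcal N_C)=0$. Indeed, $\mathcal N_C$ is an extension of $\mathcal O_C(2)$ by $\mathcal O_C(C)$. The latter bundle has degree greater than $2g(C)-2$. The former has no $H^1$, because $H^1(\mathcal O_Q(2,2))=H^2(\mathcal O_Q(2-a,2-b))=0$.

We use the following curves.

**The curves $C_b$, $b\ge1$.** These are given by
$$\tan(b\arctan u)=t^3-t.$$
The left side is a rational function of degree $b$ with no critical values other than $\pm i$. The critical values of the right side are real or infinite. So $C_b$ is smooth, of degree $b+3$ and genus $2b-2$. Its real locus is a connected $b$-fold covering of the $t$-circle, with $(\alpha,\beta)=(1,b)$. By (12), $\nu(C_b)=1$.

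**The curves $C_b'$ and $C_b''$, $b\ge2$.** The curve $C_{b-1}\cup F_0$ has three nodes, at $t=-1,0,1$. Adding a small cubic polynomial in $t$ to its equation smooths them in any prescribed way.

Orient $F_0$ by decreasing $t$. The smoothing that respects the orientations gives two ovals, over $[-1,0]$ and $[0,1]$, and a third component with $(\alpha,\beta)=(1,b-2)$. Switching the smoothings at $t=\pm1$ joins both ovals to the third component; call the result $C_b'$. Switching only the smoothing at $t=0$ joins the two ovals to each other; call the result $C_b''$.

These curves have degree $b+3$, genus $2b-2$, and respectively one and two real components. By (12), both have $\nu=b$, which is the degree minus $3$. Neither is dividing. Otherwise a complex orientation would induce orientations of the two circles $\mathbb RC_{b-1}$ and $\mathbb RF_0$ respected by all three smoothings, and no such orientations exist.

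**The curve $C_*$.** This is the elliptic quartic $(1+t^2)(1+u^2)=2$. Its real locus is one oval, so it is non-dividing, and $\nu(C_*)=1$.

Each of these curves is met by an open set of lines $F_c$ in real points only. Each curve with $a=3$ is also met by an open set of lines $F_c$ in a non-real pair. There is an open set of lines $F_c$ meeting both components of $\mathbb RC_b''$.

**Lemma 5.2.** *Let $C$ be one of these curves, and let $F=F_c$ be generic. Arbitrarily close to $F$ there is a real line $\ell$, not tangent to $C$, with $\nu(C,\ell)=(b-\beta)/2$ and of any of the following types.*

*(a) If $F\cap C$ is real: $\ell$ meets $C$ in exactly one point.*

*(b) If $a=3$ and $F\cap C$ is real: $\ell$ meets $C$ in exactly two real points, close to two prescribed points of $F\cap C$.*

*(c) If $a=3$ and $F\cap C$ contains a non-real pair: $\ell$ meets $C$ in exactly two points, which are conjugate.*

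*Proof.* In each case $\ell$ joins two points $x_1,x_2\in Q$ and does not lie on $Q$. So it meets $Q$ transversally and only at these points.

For (a) and (b), take $x_1\in F\cap C$ and $u_2\ne c$ close to $c$. We use the plane that cuts $Q$ along $F$ and the line $t=t_2$. At the real points of $C$ on $t=t_2$ other than $x_2$, the sign of (10) is that of $dt$. On $F$, expression (10) equals
$$-\frac{u_2-c}{t_2-t_1}(t-t_1)(t-t_2)\,du.\tag{13}$$

(a) If $a=3$, then $\alpha=1$, so we can choose $x_1$ such that $du$ has opposite signs at the other two points of $F\cap C$. Choose a generic $t_2$ such that $t_1$ and $t_2$ separate these two points on $\mathbb RF$. Then (13) has the same sign at both, and the choice of the sign of $u_2-c$ makes it positive. If $a=2$, there is only one point to make positive. The $b$ points on $t=t_2$ contribute $(b-\beta)/2$.

(b) Take $x_2\in C$ close to the second prescribed point $x_2'$. The sign of (13) at $x_2'$ is that of $dt$. So $x_2'$ replaces the missing point $x_2$ in the count on $t=t_2$. The choice of the sign of $u_2-c$ makes the third point of $F\cap C$ positive.

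(c) Take $x_1\in C$ close to a non-real point of $F\cap C$, with $\operatorname{Im}u_1\cdot\operatorname{Im}t_1<0$, and put $x_2=\bar x_1$. The real planes through $\ell$ are parametrized by $\arg\big((u-u_1)(t-\bar t_1)\big)$ modulo $\pi$. With the orientation given by (10), this angle increases by $\pi(\alpha+\beta)$ along $\mathbb RC$. So the projection from $\ell$ has real degree $\beta+1$, while its complex degree is $b+1$. ∎

### 5.3. The examples

*Proof of Theorem 3.* The case of $M$-curves is in [9]. The other upper bounds follow from [9], the congruence $w_\lambda\equiv h\pmod 2$, and Theorem 2.

For the examples we apply Lemma 5.1 to lines close to distinct rulings $F_c$. Each line raises the degree by one, and it affects the topology as follows:

- a line of type (a) changes neither $g$ nor $s$;
- a line of type (b) joining two components raises $g$ by one and lowers $s$ by one;
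- a line of type (c) raises both $g$ and $s$ by one.

Use the curves and lines in the table, and add lines of type (a) to reach degree $d$.

| Type of curve | Initial curve | Lines | Degree needed |
|---|---|---|---|
| dividing, $s\le g-1$ | $C_b$, $\ 2b=g-s+3$ | $s-1$ of type (c) | $2d\ge g+s+7$ |
| non-dividing, $g-s$ odd | $C_b'$, $\ 2b=g-s+3$ | $s-1$ of type (c) | $2d\ge g+s+7$ |
| $g-s$ even, $s\ge2$ | $C_b''$, $\ 2b=g-s+4$ | $s-2$ of type (c) | $2d\ge g+s+6$ |
| $s=1$, $g\ge3$ odd | $C_b''$, $\ 2b=g+1$ | one of type (b), joining the components | $2d\ge g+9$ |
| $s=g=1$ | $C_*$ | none | $d\ge4$ |

In every row, either hypothesis of the theorem implies the last column.

In the first row $\beta=b$, so $\nu(A)=1$. Since $1<d-3$, the curve $A$ is dividing by Theorem 2. In the other rows $A$ is non-dividing and $\beta=b-2$. Each line then raises $\nu$ by one, so $\nu(A)=d-3$. ∎

*End of the proof of Theorem 1.* For knots $w=w_\lambda$. So Theorem 3 with $s=1$ gives the required examples in even genus, as well as the knots of odd genus. For $g=1$ take the link $W_1(d-3,1)$ of [9].

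For odd $g\ge3$, the hypothesis gives $2d\ge g+9$, and we take the first row of the table with $s=2$. One component is a perturbation of the line of type (c). It has $d-3$ crossings with the other component, all positive. Hence
$$w=(h-2)-(d-3)=N_d-g-(d-1).\qquad∎$$
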